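\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\title{A short proof of the Bollob\'{a}s-Erd\H{o}s-Tuza conjecture\\ for induced $K_{s,t}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bollob\'{a}s, Erd\H{o}s and Tuza asked whether $o(n)$ vertices suffice to meet all maximum independent sets of an $n$-vertex graph with linear independence number. Cheng and Xu showed by a probabilistic argument that they do when an induced $K_{s,t}$ is forbidden. We give a short deterministic proof of their theorem, which only needs the independence number to tend to infinity. The proof writes down many sets, each meeting all maximum independent sets, such that no vertex lies in more than $s$ of them.
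\end{abstract}

\section{Introduction}
All graphs in this note are finite and simple. The \emph{independence number} $\alpha(G)$ of a graph $G$ is the largest size of an \emph{independent set}, that is, a set of pairwise nonadjacent vertices, and the independent sets of this size are called \emph{maximum}. A set of vertices meeting all of them is a \emph{hitting set}, and $h(G)$ stands for the minimum size of a hitting set. The study of this parameter has been driven by a conjecture of Bollob\'{a}s, Erd\H{o}s and Tuza.

\begin{conj}[see~\cite{ChungGraham,Erdos}]\label{conj:BET}
Every $n$-vertex graph $G$ whose independence number is $\Omega(n)$ satisfies $h(G)=o(n)$.
\end{conj}

A lemma of Hajnal~\cite{Hajnal} gives $h(G)=1$ whenever $\alpha(G)>\frac{n}{2}$, and Alon~\cite{Alon} settled the case of regular graphs with $\alpha(G)\ge(\frac14+\varepsilon)n$. Cheng, Huang, Rong and Xu~\cite{CHRX} treated even-hole-free graphs, disk graphs and circle graphs. Bounds on $h(G)$ in terms of the clique number can be found in~\cite{ALXZ,HLS}. In the other direction, a very recent preprint of Xu~\cite{Xu} presents a counterexample to Conjecture~\ref{conj:BET}, obtained by modifying a construction that Gao and Shangguan found with AI assistance. Our subject is the following positive result.

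\begin{theorem}[Cheng and Xu~\cite{ChengXu}]\label{thm:CX}
Fix integers $t\ge s\ge1$. If an $n$-vertex graph $G$ has no induced $K_{s,t}$ and $\alpha(G)=\Omega(n)$, then $h(G)=o(n)$.
\end{theorem}

The proof in~\cite{ChengXu}, which is the only earlier one we know of, builds a hitting set by an exchange argument. Most of its work goes into making this set small, through a decomposition by degrees, random sampling and binomial tail estimates. We keep the exchange argument and replace the rest by one double count. This gives the following explicit form of the theorem.

\begin{theorem}\label{thm:main}
Let $s,t,m$ be positive integers. If an $n$-vertex graph $G$ has no induced $K_{s,t}$ and $\alpha(G)\ge(t+1)^{(s+1)^m}$, then $h(G)\le\frac{sn}{m}$.
\end{theorem}

The required lower bound on $\alpha(G)$ does not depend on $n$. So for fixed $s$ and $t$ we may let $m\to\infty$ as soon as $\alpha(G)\to\infty$, and Theorem~\ref{thm:CX} follows.

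\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
For $B\subseteq V(G)$, write $N[B]$ for the set of vertices that lie in $B$ or have a neighbor in $B$.

Take any chain $A_0\subset A_1\subset\cdots\subset A_m$ of independent sets with $|A_i|=(t+1)^{(s+1)^i}$. For $1\le i\le m$, put $B_i:=A_i\setminus A_{i-1}$ and
\begin{equation*}
T_i:=\{v\in N[B_i] : v\text{ has fewer than $s$ neighbors in }A_{i-1}\}.
\end{equation*}
Since $|A_i|=|A_{i-1}|^{s+1}\ge(t+1)|A_{i-1}|^s$, we have $|B_i|\ge t|A_{i-1}|^s$.

\begin{claim}\label{claim:hit}
Each $T_i$ is a hitting set.
\end{claim}
\begin{poc}
Let $I$ be a maximum independent set. The set $(I\setminus N[B_i])\cup B_i$ is independent, hence no larger than $I$, and so
\begin{equation}\label{eq:exchange}
|I\cap N[B_i]|\ge|B_i|.
\end{equation}
Any $s$ vertices of $A_{i-1}$ have at most $t-1$ common neighbors in $I$, as there is no induced $K_{s,t}$. Thus at most $(t-1)\binom{|A_{i-1}|}{s}<|B_i|$ vertices of $I$ have $s$ or more neighbors in $A_{i-1}$. By~\eqref{eq:exchange}, some vertex of $I\cap N[B_i]$ is not among them, and this vertex belongs to $T_i$.
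\end{poc}

Finally, every vertex $v$ lies in at most $s$ of the sets $T_i$. If $v\in A_m$, then $v\in T_i$ forces $v\in B_i$ because $A_m$ is independent, and this happens for at most one $i$. If $v\notin A_m$ lies in $T_{i_1},\ldots,T_{i_s}$ with $i_1<\cdots<i_s$, then it has a neighbor in each of the disjoint sets $B_{i_1},\ldots,B_{i_s}$. It therefore has $s$ neighbors in $A_{i_s}$, and lies in no $T_i$ with $i>i_s$. Together with Claim~\ref{claim:hit}, this gives
\begin{equation*}
m\cdot h(G)\le|T_1|+\cdots+|T_m|\le sn,
\end{equation*}
as required.\qed

\section{Some remarks}
\subsection{On the proof and the bound}
The idea of Claim~\ref{claim:hit} is due to Cheng and Xu~\cite[Claim~2.1]{ChengXu}. They also discard the vertices with at least $s$ neighbors in one independent set and then exchange in a second, much larger one, and they also apply the pigeonhole principle to doubly exponential scales. A related exchange appears in~\cite{CHRX}. Inequality~\eqref{eq:exchange} is classical, being the counting form of Berge's maximum stable set lemma (see~\cite{LM}).

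The new step is to nest these pairs of independent sets, so that the set $B_i$ exchanged in at one stage becomes part of the set used for discarding at all later stages. A vertex which has been used $s$ times is then discarded for good. As a result, the independent sets can be chosen arbitrarily, and no individual $|T_i|$ has to be estimated.

Taking $m=\lfloor\log_{s+1}\log_{t+1}\alpha(G)\rfloor$ in Theorem~\ref{thm:main} shows that
\begin{equation*}
h(G)=O_{s,t}\bigg(\frac{n}{\log\log\alpha(G)}\bigg)\qquad\text{as }\alpha(G)\to\infty.
\end{equation*}
The same choice shows that Theorem~\ref{thm:CX} remains true for fixed $s$ and $t=n^{o(1)}$. We do not know whether the displayed rate is optimal. For $t\ge2$, however, the condition $\alpha(G)\to\infty$ cannot be dropped: the disjoint union of $k$ cliques of order $\frac nk$ has no induced $K_{s,t}$, has independence number $k$, and each of its hitting sets contains a whole clique.

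\subsection{Graphs with sparse induced bipartite subgraphs}
The bound on the overlap of the sets $T_i$ uses neither the forbidden subgraph nor the sizes of the $A_i$. Under a stronger sparsity assumption the chain may grow more slowly, and the bound on $h(G)$ improves.

\begin{theorem}\label{thm:sparse}
Let $d,n$ be positive integers. If every induced bipartite subgraph $F$ of an $n$-vertex graph $G$ has at most $d|V(F)|$ edges, then
\begin{equation*}
h(G)\le\frac{2dn}{\lfloor\log_2(\alpha(G)+1)\rfloor}.
\end{equation*}
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $m:=\lfloor\log_2(\alpha(G)+1)\rfloor$ and $s:=2d$. Take a chain $A_0\subset\cdots\subset A_m$ of independent sets with $|A_i|=2^i-1$, and define $B_i$ and $T_i$ as in Section~\ref{sec:proof}. Given $1\le i\le m$ and a maximum independent set $I$, let $X$ consist of the vertices of $I$ with at least $2d$ neighbors in $A_{i-1}$. Then $X$ and $A_{i-1}$ are disjoint independent sets, and counting the edges between them gives $2d|X|\le d(|X|+|A_{i-1}|)$. Hence $|X|\le|A_{i-1}|<|B_i|$, so $I$ meets $T_i$ by~\eqref{eq:exchange}. As before, no vertex lies in more than $s$ of the $T_i$, and therefore $m\cdot h(G)\le2dn$.
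\end{proof}

If $G$ is even-hole-free, meaning that it has no induced cycle of even length, then its induced bipartite subgraphs are forests, as observed in~\cite{CHRX}. So we may take $d=1$. For $\alpha(G)=\Omega(n)$ this yields $h(G)\le(2+o(1))\frac{n}{\log_2n}$, which for large $n$ recovers the bound $\frac{5n}{\log_2n}$ of~\cite{CHRX} with a smaller constant.

\end{document}
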